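\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dual}{\mathcal{D}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The Equivariant L-Class for Arbitrary Group Actions}
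\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an equivariant L-class for every continuous, orientation preserving action of a topological group on an oriented topological Witt space. The group need not be compact or a Lie group, the space need not be compact or triangulable, and the action need not preserve a stratification. In the Whitney stratified setting we recover the class defined by Banagl. We prove a family signature theorem, and we show that for free actions the class differs from the L-class of the orbit space by that of the adjoint bundle. A periodic homeomorphism commuting with the action yields a refined class on its fixed point set, with no regularity assumption on that set. The construction replaces transversality by Witt groups of sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Goresky and MacPherson \cite{gm1} associated homological $L$-classes to compact oriented pseudomanifolds with strata of even codimension, and Siegel \cite{siegel} did so for Witt spaces. These classes record the signatures of transverse inverse images under maps to spheres. An equivariant version $L^G_*(X)\in H^G_*(X;\Q)$ was constructed by Banagl in \cite{banagl}. There, $G$ is a compact Lie group with a bi-invariant orientation, $X$ is a compact Whitney stratified Witt space in a smooth $G$-manifold, and $G$ preserves every stratum and the orientation of $X$. These assumptions make the finite-dimensional approximations of the Borel construction oriented and Whitney stratified, so that transversality and piecewise linear Verdier-Riemann-Roch formulae apply to them.

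We show that, of the assumptions on the group and the action, only the preservation of the orientation of $X$ is needed. Compactness and the Whitney stratification can be dropped as well. An element of the equivariant homology $H^G_*(X;\Q)$ is a compatible choice of Borel-Moore classes on the spaces $P\times_G X$, where $P$ runs through the principal $G$-bundles over oriented smooth manifolds (Section \ref{sec.homology}).

\begin{thm*}
Let $X$ be an oriented topological Witt space of dimension $n$. Let $G$ be any topological group acting continuously on $X$ and preserving the orientation. Then there is a class
\[ L^G_*(X)\in \prod_{j\geq 0} H^G_{n-4j}(X;\Q) \]
whose value on each bundle $q:P\times_G X\to B$ is $q^*L^*(TB)^{-1}\cap L_*(P\times_G X)$. Its top component is the equivariant fundamental class. It is natural for all continuous group homomorphisms and is invariant under oriented equivariant homeomorphisms. It agrees with the class of \cite{banagl} whenever the latter is defined.
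\end{thm*}

This is Theorem \ref{thm.main}. The class $L_*$ in the statement is the extension of the Goresky-MacPherson class to topological Witt spaces given in Section \ref{sec.lclass}. The remaining hypothesis on the action is necessary (Remark \ref{rem.necessary}). The theorem applies, for example, to $\mathrm{O}(2)$, to infinite discrete groups, to algebraic groups acting on noncompact complex varieties, and to the group of all oriented homeomorphisms of a compact Witt space. The construction works for equivariant self-dual complexes of sheaves, and so it also covers non-Witt spaces with an invariant Lagrangian structure (Proposition \ref{prop.nonwitt}).

The class has the expected form for smooth actions on manifolds, satisfies a product formula and commutes with proper pushforward (Section \ref{sec.functoriality}). For compact $X$, its image in $H^*(BG;\Q)$ is a Chern character of the flat bundle of middle intersection cohomology groups (Theorem \ref{thm.family}). In particular, for a compact Lie group that image is the constant $\sigma(X)$. For free actions, $L^G_*(X)$ corresponds to $L^*(\ad)\cap L_*(X/G)$, where $\ad$ is the adjoint bundle (Theorem \ref{thm.free}). The factor $L^*(\ad)$ is absent from the December 2024 version of \cite{banagl}, and Example \ref{ex.hopf} shows that it is needed. Finally, if $g$ is an oriented homeomorphism of finite order commuting with $G$, we construct a class
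\[ L^G_*(g,X)\in H^G_*(X^g;\C) \]
on the fixed point set, however wild that set may be (Theorem \ref{thm.periodic}). It is $L^G_*(X)$ for $g=1$, it depends only on a neighborhood of $X^g$, and for compact $X$ its degree is the $g$-signature.

The method is as follows. Pushforwards of constructible complexes along arbitrary continuous maps from polyhedra generate a category with duality, whose Witt groups form a homology theory. Rationally, these groups are spanned by smooth manifolds (Theorem \ref{thm.comparison}). Verdier-Riemann-Roch formulae therefore need only be checked on manifolds, where they are immediate. The intersection complex of $P\times_G X$ defines classes in this theory because membership in the category is a local condition (Lemma \ref{lem.local}).

Woolf \cite{woolf} proved that Witt groups of constructible complexes form a homology theory on polyhedra, and interpreted $L$-classes in these terms. The larger categories used here, and the description of their quotients by germs, are due to OpenAI's preprint on the Hilbert-Smith conjecture \cite{openai}; see the account in \cite[8.2.4]{xie}. The cutoff argument behind that description has an antecedent in work of Ranicki and Weiss \cite{rw}. We claim no novelty for this framework, but we prove what we use and assume no result of \cite{openai}. The family signature theorem for manifold fibers is due to Atiyah \cite{atiyah} and Meyer \cite{meyer}; see Randal-Williams \cite{orw} for topological manifolds.

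Cappell, Shaneson and Weinberger \cite{csw} indicated a construction of topologically invariant characteristic classes for finite group actions on Witt spaces, under regularity assumptions on the fixed point sets. Banagl, Leichtnam and Piazza \cite{blp} proved a $G$-signature formula when the fixed point sets have normal vector bundles. For simplicial actions of finite groups, Banagl \cite{asz} extended Zagier's classes \cite{zagier} to Witt spaces, and Aligholi \cite{aligholi} identified them with the images of analytic classes on the fixed point sets. Theorem \ref{thm.periodic} needs none of these regularity assumptions and is in addition equivariant for $G$. We do not evaluate $L^G_*(g,X)$ in terms of normal bundles, nor do we construct a lift to equivariant $K$-homology.

\section{Tame Complexes of Sheaves}
\label{sec.tame}

A \emph{space} will be a locally compact, second countable Hausdorff space of finite dimension. No such restriction is placed on groups or on total spaces of principal bundles. A space is a Euclidean neighborhood retract (ENR) if and only if it is locally contractible. We write $D(X)$ for the bounded derived category of sheaves of real vector spaces, $\omega_X$ for the dualizing complex and $\dual$ for Verdier duality. All functors are derived. For $U$ open, $F_U$ denotes the extension by zero of $F|_U$. Our reference for sheaves is \cite{ks}.

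\begin{defn}
A complex on $X$ is \emph{elementary} if it has the form $f_*S$, where $f:R\to X$ is a continuous map from a compact polyhedron and $S$ is constructible for a triangulation of $R$. Let $\T(X)\subset D(X)$ be the thick subcategory generated by the elementary complexes.
\end{defn}

Constructible complexes on polyhedra are reflexive, they are closed under $\dual$ and $\boxtimes$, and these two operations commute on them \cite[3.4, 8.1]{ks}. The same statements follow for elementary complexes by proper pushforward, and then for $\T(X)$ by passing to cones and summands. Objects of $\T(X)$ have compact support. Hence every continuous map $f:X\to Y$ induces a functor $f_!=f_*:\T(X)\to\T(Y)$ that commutes with duality. For an open inclusion, this functor is fully faithful with thick image.

Let $K\subset X$ be closed. The category of \emph{germs along $K$} is the direct limit of the categories $D(V)$ over the open neighborhoods $V$ of $K$. Let $\T(X|K)$ be its thick subcategory generated by the germs of objects of $\T(X)$.

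\begin{lemma}\label{lem.germs}
For $A\in\T(X)$ and $F\in D(X)$, the morphisms $A\to F$ in the Verdier quotient $D(X)/\T(X-K)$ correspond bijectively to the morphisms of germs along $K$. Consequently,
\[ \T(X)/\T(X-K)\longrightarrow \T(X|K) \]
is fully faithful, and every object of the target is a summand of an object in the image. If $U\supset K$ is open, then $\T(U|K)=\T(X|K)$.
\end{lemma}

\begin{proof}
Both groups of morphisms are cohomological functors of $A$, so we may assume that $A=f_*S$ is elementary, with $f:R\to X$. Let $O$ run through the open neighborhoods of $f^{-1}(K)$ whose complement is a subpolyhedron, and put $A^O=f_*(S_O)$. The cone of $A^O\to A$ is $f_*(S|_{R-O})$, which lies in $\T(X-K)$. Since $R$ is compact, the sets $O$ are cofinal among the neighborhoods of $f^{-1}(K)$, and so are the sets $f^{-1}(V)$ with $V\supset K$ open. As $f_*(S_{f^{-1}V})=A_V$, we obtain
\[ h(F):=\colim_O\Hom(A^O,F)=\colim_V\Hom(A|_V,F|_V). \]
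The functor $h$ is cohomological and vanishes on $\T(X-K)$. It therefore inverts all morphisms $F\to F'$ with cone in $\T(X-K)$. Taking the direct limit over these morphisms and exchanging limits gives
\[ h(F)=\colim_O\Hom_{\mathrm{quot}}(A^O,F)=\Hom_{\mathrm{quot}}(A,F). \]
This proves the first claim. The second follows, since the summands of objects of a full triangulated subcategory form a thick subcategory. For the last, choose a subpolyhedron $R'\subset f^{-1}(U)$ that is a neighborhood of $f^{-1}(K)$. Then $f_*(S|_{R'})$ is elementary on $U$ and has the same germ as $A$.
\end{proof}

\begin{defn}
A complex $F\in D(X)$ is \emph{tame} if its germ at every point $x$ lies in $\T(X|\{x\})$.
\end{defn}

By Lemma \ref{lem.germs}, tameness is a local property.

\begin{lemma}\label{lem.local}
Let $F$ be tame and let $K$ be a closed set such that $K\cap\supp F$ is compact. Then the germ of $F$ along $K$ lies in $\T(X|K)$.
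\end{lemma}

\begin{proof}
Suppose first that $K$ is compact. Cover it by compact sets $K_1,\dots,K_r$ such that the germ of $F$ lies in every $\T(X|K_i)$. We construct inductively triangles
\[ A_i\longrightarrow F_{i-1}\stackrel{u_i}{\longrightarrow}F_i,\qquad F_0=F,\quad A_i\in\T(X), \]
with $u_i=0$ near $K_i$. The germ of $F_{i-1}$ lies in $\T(X|K_i)$, so it is the target of a split epimorphism from the germ of some $A\in\T(X)$. By Lemma \ref{lem.germs}, this morphism is represented by a fraction $A\leftarrow A_i\to F_{i-1}$ with $A_i\in\T(X)$. Its second arrow gives the triangle.

If $u:F\to F'$ vanishes on an open set $V$ and $u':F'\to F''$ vanishes on an open set $V'$, then $u'u$ vanishes on $V\cup V'$. Indeed, on this union $u$ factors through the cone of $F_V\to F$. That cone is extended by zero from $V'$, so $u'$ annihilates every morphism from it to $F'$. Thus $u_r\cdots u_1$ vanishes near $K$. Its fiber is an iterated extension of the $A_i$, and near $K$ it contains $F$ as a summand.

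In general, $F$ is thus a summand of some $A\in\T(X)$ on a neighborhood $V$ of $K\cap\supp F$. Let $j$ be the inclusion of $V$ into the neighborhood $V\cup(X-\supp F)$ of $K$. There $F=j_!j^*F=j_*j^*F$, so the two splitting morphisms and their relation extend by adjunction.
\end{proof}

Tame complexes are closed under cones, summands, $\dual$ and $\boxtimes$. They are closed under proper pushforward as well, by Lemma \ref{lem.local} applied to the fibers of the map.

\begin{lemma}\label{lem.constructible}
A complex that is constructible with respect to a topological stratification in the sense of \cite{gm2} is tame.
\end{lemma}

\begin{proof}
We use induction on the dimension. Locally the space is $\R^i\times c^\circ Z$, where $Z$ is compact and stratified. A complex whose cohomology sheaves are constant along a Euclidean factor is pulled back from the other factor \cite[2.7.8]{ks}. So it suffices to treat a constructible complex $F$ on the open cone $c^\circ Z$. Off the vertex, $F$ is pulled back from a constructible complex $F'$ on $Z$, and $F'$ is tame by induction. Let $j$ be the inclusion of the complement of the vertex. Then $j_*j^*F$ is the pushforward of $F'\boxtimes\R_{[0,1)}$ under the proper map $Z\times[0,1)\to c^\circ Z$, and hence is tame. The cone of $F\to j_*j^*F$ is supported at the vertex and has a finite-dimensional stalk. Thus $F$ is tame.
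\end{proof}

\section{Witt Groups and Bordism}
\label{sec.witt}

A \emph{self-dual complex of degree $n$} is a complex $F$ with a symmetric pairing $F\otimes F\to\omega_X[-n]$ whose adjoint $F\to\dual F[-n]$ is an isomorphism. For each of our categories $\mathcal A$, let $W_n(\mathcal A)$ be Balmer's Witt group for the duality $\dual[-n]$, \emph{tensored with} $\Q$. We use the following facts, valid for categories with $\frac12$ that satisfy the enriched octahedral axiom, as ours do.

\begin{enumerate}
\item[(W1)] A thick subcategory $\mathcal A\subset\mathcal B$ that is stable under duality gives a natural, $4$-periodic long exact sequence
\[ W_n(\mathcal A)\to W_n(\mathcal B)\to W_n(\mathcal B/\mathcal A)\stackrel{\partial}{\to}W_{n-1}(\mathcal A). \]
If $u$ is a symmetric morphism of $\mathcal B$ with cone in $\mathcal A$, then $\partial[u]$ is that cone with its induced form \cite[6.2]{balmer}, \cite[2.1]{bw}.
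\item[(W2)] If $\mathcal A\subset\mathcal B$ is a full triangulated subcategory, stable under duality, and every object of $\mathcal B$ is a summand of an object of $\mathcal A$, then $W_n(\mathcal A)=W_n(\mathcal B)$. Before tensoring with $\Q$, the kernel and cokernel are killed by $2$ \cite[Appendix A]{hs}.
\item[(W3)] Exact functors compatible with duality induce maps of Witt groups, and $\boxtimes$ induces bilinear products \cite{gn}, \cite[\S2]{woolf}.
\end{enumerate}

For $U\subset X$ open, Lemma \ref{lem.germs} and (W2) allow us to define
\[ W_n(X,U):=W_n\big(\T(X)/\T(U)\big)=W_n\big(\T(X|X-U)\big). \]
These groups are covariant for maps of pairs. They have long exact sequences by (W1), and they satisfy excision for open covers by Lemma \ref{lem.germs}. They commute with increasing unions of open sets, because $\T(-)$ does. For a point, the signature of the middle cohomology identifies $W_*(\pt)$ with $\Lambda=\Q[\beta^{\pm1}]$, where $\beta$ has degree $4$. Multiplication by $\beta$ is the periodicity $F\mapsto F[-2]$.

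Let $M$ be a compact oriented smooth $n$-manifold with interior $M^\circ$, and let $f:(M,\partial M)\to(X,U)$ be continuous. The orientation identifies $\R_M$ with the shifted dual of $\R_{M^\circ}$. The morphism $\R_{M^\circ}\to\R_M$ is then symmetric, with cone $\R_{\partial M}$. Its pushforward defines a class $[M,f]\in W_n(X,U)$. The form induced on $\R_{\partial M}$ is a locally constant function, which can be computed in a half-space. Therefore
\begin{equation}\label{eq.boundary}
\partial[M,f]=\pm[\partial M,f|_{\partial M}],
\end{equation}
with a sign depending only on $n$.

The class $[M,f]$ is a bordism invariant. For suppose that $f$ extends over a compact oriented manifold $N$ with $\partial N=M\cup M'$ and $f(M')\subset U$. Then $[M,f]$ is the image of $[\partial N,f]\in W_n(X)$. This class vanishes by \eqref{eq.boundary}, since $W_{n+1}(X,X)=0$. In particular, the two endpoints of the unit interval $I$ define the same element of $W_0(I)$. Taking products with them shows that $W_*$ is homotopy invariant.

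From now on homology has rational coefficients, unless others are specified.

\begin{thm}\label{thm.comparison}
Let $X$ be an ENR and $U\subset X$ open. The classes $\beta^j[M,f]$ span $W_*(X,U)$. There is a natural isomorphism
\[ L_*:W_n(X,U)\longrightarrow\bigoplus_{j\in\Z}H_{n-4j}(X,U) \]
determined by $L_*(\beta^j[M,f])=f_*(L^*(TM)\cap[M])$.
\end{thm}

\begin{proof}
Let $\Omega_*$ be smooth oriented bordism. Make $\Lambda$ an algebra over $\Omega_*(\pt)$ by sending $N^{4k}$ to $\sigma(N)\beta^k$, and put $h_*(X,U)=\Omega_*(X,U)\otimes_{\Omega_*(\pt)}\Lambda$. By the signature theorem, there is a $\Lambda$-linear map
\[ \lambda:h_*(X,U)\to H_*(X,U)\otimes\Lambda,\qquad [M,f]\mapsto\sum_j f_*(L^{4j}(TM)\cap[M])\,\beta^j, \]
where $L^{4j}$ has degree $4j$. Rationally, $\Omega_*(X,U)$ is a free $\Omega_*(\pt)$-module on any family of singular manifolds representing a basis of $H_*(X,U)$ (see \cite{cf}), and by Serre's theorem these may be taken stably parallelizable. Hence $\lambda$ is an isomorphism. It commutes with boundary maps.

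A closed manifold $N^{4k}$ has class $\sigma(N)\beta^k$ in $W_{4k}(\pt)$. So the classes $[M,f]$ define a $\Lambda$-linear map $\mu:h_*(X,U)\to W_*(X,U)$. By \eqref{eq.boundary} and periodicity, it commutes with boundary maps up to a sign depending only on the degree. It is an isomorphism for a point, hence for convex open subsets of $\R^r$. The Mayer-Vietoris sequence extends this to finite unions of such sets, and direct limits extend it to all open subsets of $\R^r$. A retract of an isomorphism is an isomorphism, so $\mu$ is an isomorphism for every ENR. The five lemma gives the statement for pairs. Let $L_*$ be $\lambda\mu^{-1}$ with $\beta$ set equal to $1$.
\end{proof}

\section{The $L$-Class of a Topological Witt Space}
\label{sec.lclass}

Borel-Moore homology is $H^\BM_i(X)=H^{-i}(X;\omega_X)$, formed with the rational dualizing complex. It is dual to $H^i_c(X)$. For an ENR it is also the inverse limit of the groups $H_i(X,X-K)$ over the compact sets $K$.

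Let $F$ be a tame self-dual complex of degree $n$ on an ENR $X$. By Lemma \ref{lem.local}, its germs define compatible classes in the groups $W_n(X,X-K)$. Theorem \ref{thm.comparison} turns them into a class
\[ L_*(F)\in\bigoplus_j H^\BM_{n-4j}(X). \]

\begin{prop}\label{prop.basic}
The class $L_*(F)$ has the following properties.
\begin{enumerate}
\item It commutes with restriction to open subsets.
\item If $f$ is a proper map of ENRs, then $f_*L_*(F)=L_*(f_*F)$. On a point, $L_*$ is the signature.
\item For an oriented smooth manifold, $L_*(\R_M)=L^*(TM)\cap[M]$.
\item $L_*(F\boxtimes F')=L_*(F)\times L_*(F')$.
\end{enumerate}
\end{prop}

\begin{proof}
Statements (1) and (2) follow from the naturality in Theorem \ref{thm.comparison}, applied to an excision and to the map $(X,X-f^{-1}K)\to(Y,Y-K)$. For (3), the germ of $\R_M$ along a compact set is represented by a compact submanifold of codimension zero. For (4), both sides are bilinear on the Witt groups of germs along compact sets $K$ and $K'$. They agree on the spanning classes $\beta^j[M,f]$, since $L^*$ is multiplicative.
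\end{proof}

The same principle gives a Verdier-Riemann-Roch formula. Let a Lie group $H$ act smoothly on an oriented $d$-manifold $N$, preserving the orientation. Let $Q$ be a principal $H$-bundle over an ENR $X$, and consider
\[ p:Y=Q\times_HN\to X,\qquad T_p=Q\times_HTN. \]
The isomorphism $\omega_Y\cong p^*\omega_X[d]$ lets us pull back self-dual complexes and Borel-Moore classes. Locally these operations are $F\mapsto\R_N\boxtimes F$ and $p^!x=[N]\times x$. In particular, $p^*$ preserves tameness.

Let $K\subset X$ and $K'\subset p^{-1}(K)$ be closed, with $K'$ proper over $X$. By Lemma \ref{lem.local}, $p^*$ maps $\T(X|K)$ to $\T(Y|K')$. There is also a transfer $p^!:H_i(X,X-K)\to H_{i+d}(Y,Y-K')$, since $H_i(X,X-K)=H_c^{-i}(K;\omega_X|_K)$.

\begin{prop}\label{prop.vrr}
For $w\in W_n(X,X-K)$ we have $L_*(p^*w)=L^*(T_p)\cap p^!L_*(w)$ in $H_*(Y,Y-K')$. Consequently, for every tame self-dual complex $F$,
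\[ L_*(p^*F)=L^*(T_p)\cap p^!L_*(F). \]
\end{prop}

\begin{proof}
We may take $w=[M,f]$. The principal bundle $f^*Q$ admits a smooth structure, so $\widetilde M=f^*Y$ is a smooth oriented manifold. The map $\tilde f:\widetilde M\to Y$ is proper, and $T\widetilde M$ is the sum of $\tilde f^*T_p$ and the pullback of $TM$. By base change, $p^*f_*\R_M=\tilde f_*\R_{\widetilde M}$. So $p^*w$ is represented by any compact submanifold of $\widetilde M$ that is a neighborhood of the compact set $\tilde f^{-1}(K')$. The formula now follows from the multiplicativity of $L^*$ and from $p^!f_*=\tilde f_*p^!$. For the last claim, let $K'$ range over the compact subsets of $Y$ and take $K=p(K')$.
\end{proof}

\begin{defn}
A \emph{topological Witt space} of dimension $n$ is a space $X$ covered by open sets that can be stratified as $n$-dimensional topological pseudomanifolds satisfying the Witt condition \cite[5.6.1]{gm2}. An \emph{orientation} is a class $[X]\in H^\BM_n(X)$ that restricts to orientations of the top strata.
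\end{defn}

Such a space is an ENR. We do not fix a stratification, or even assume that a global one exists. We will repeatedly use the gluing theorem of \cite[3.2.2, 3.2.4]{bbd}: when the relevant local Ext sheaves vanish in negative degrees, morphisms in the derived category form a sheaf, and objects can be glued along isomorphisms satisfying the cocycle condition.

On each stratified open set we have Deligne's middle perversity complex $IC$. We normalize it to be $\R$ in degree $0$ on the top stratum $\Sigma$, so that there is a unit $\R\to IC$. Up to isomorphism, $IC$ is independent of the stratification \cite[4.1]{gm2}. Its construction by successive pushforward and truncation gives
\[ \Hom(IC,IC[i])=H^i(\Sigma;\R)\quad\text{for } i\leq0, \]
also on every open subset. Isomorphisms compatible with the units therefore exist and are unique, and the local complexes glue to a complex $IC_X$. Any complex with unit that is locally isomorphic to $IC_X$ is uniquely isomorphic to it. By the Witt condition, an orientation extends uniquely to a self-duality of $IC_X$ of degree $n$. This duality is symmetric because it is so on the top strata. By Lemma \ref{lem.constructible}, $IC_X$ is tame. We define
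\[ L_*(X):=L_*(IC_X). \]

\begin{prop}\label{prop.gm}
The top component of $L_*(X)$ is $[X]$. For a compact Whitney stratified or piecewise linear Witt space, $L_*(X)$ is the Goresky-MacPherson-Siegel class.
\end{prop}

\begin{proof}
A class of degree $n$ is determined by its restrictions to Euclidean open sets, where Proposition \ref{prop.basic}(3) applies. Now let $f:X\to S^i$ be transverse to a point with inverse image $Z$, and let $u\in H^i(S^i)$ be the generator. Near $Z$, the map $f$ is the projection $\R^i\times Z\to\R^i$. Proposition \ref{prop.basic} gives
\[ \langle f^*u,L_i(X)\rangle=\sigma(Z),\qquad L_*(X\times S^r)=L_*(X)\times[S^r]. \]
The first formula defines the classical class for $2i>n+1$, and the second defines it in the remaining degrees.
\end{proof}

\section{Equivariant Homology}
\label{sec.homology}

Let a topological group $G$ act continuously on a space $X$. A \emph{test bundle} is a locally trivial principal $G$-bundle $P\to B$ over an oriented smooth manifold $B$, which need not be compact. We write $b=\dim B$ and $q:X_P=P\times_GX\to B$. A \emph{morphism} $h:P'\to P$ is a continuous equivariant map covering a smooth map $\bar h:B'\to B$. The induced map $X_{P'}\to X_P$ is also denoted by $h$.

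In a local trivialization, $\omega_{X_P}[-b]=q^!\Q_B$ is the pullback of $\omega_X$. Base change is thus an isomorphism $h^*\omega_{X_P}[-b]\cong\omega_{X_{P'}}[-b']$. It induces functorial maps
\[ h^!:H^\BM_{j+b}(X_P)\longrightarrow H^\BM_{j+b'}(X_{P'}), \]
which satisfy $h^!(a\cap x)=h^*a\cap h^!x$ for $a$ of even degree. If $\bar h$ is an oriented open embedding, then $h^!$ is restriction. If $\bar h$ is the projection of an oriented vector bundle, then $h^!$ is the transfer, which is an isomorphism. The case $\R\times P\to P$ shows that homotopic morphisms induce the same map.

\begin{defn}
The \emph{equivariant homology} of $X$ is
\[ H^G_j(X)=\varprojlim_P H^\BM_{j+b}(X_P),\qquad H^G_*(X)=\prod_jH^G_j(X). \]
The value of a class $x$ on $P$ is written $x_P$.
\end{defn}

For the trivial group this is $H^\BM_j(X)$. Every finite complex is homotopy equivalent to an open subset of a Euclidean space, so $H^G_{-j}(\pt)=H^j(BG;\Q)$.

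For $G$ and $X$ as in \cite{banagl}, the definition agrees with the one given there. The latter is the inverse limit over a sequence of $(k-1)$-connected test bundles $EG_k\to BG_k$, with Gysin restrictions as structure maps. Any test bundle has a morphism to $EG_k$ for large $k$, unique up to homotopy. A compatible sequence of classes for the $EG_k$ therefore extends uniquely to all test bundles.

The next lemma reduces compatibility with all morphisms to two special cases.

\begin{lemma}\label{lem.criterion}
Suppose that classes $\ell_P\in H^\BM_*(X_P)$ are given for all test bundles, such that
\begin{enumerate}
\item $\ell_{P'}=h^!\ell_P$ if $\bar h$ is an oriented open embedding, and
\item $\ell_{P'}=h^!(q^*L^*(V)\cap\ell_P)$ if $\bar h$ is the projection of an oriented vector bundle $V\to B$.
\end{enumerate}
Then the classes $c_P=q^*L^*(TB)^{-1}\cap\ell_P$ define an element of $H^G_*(X)$.
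\end{lemma}

\begin{proof}
The equation $h^!c_P=c_{P'}$ holds in case (1). It holds in case (2) because the tangent bundle of the total space of $V$ is the pullback of $V\oplus TB$.

For general $h$, choose an embedding $e:B'\to\R^r$. Let $V\subset\R^r\times B$ be an open tubular neighborhood of the image of $(e,\bar h)$, with projection $V\to B'$, and let $P_V$ be the pullback of $P$ to $V$. Then $h$ factors as
\[ P'\stackrel{s}{\longrightarrow}P_V\stackrel{t}{\longrightarrow}P, \]
where $s$ covers the zero section and $t$ is a composition of morphisms of the two special kinds. By the homotopy invariance of principal bundles, $V\to B'$ is covered by a morphism $\pi:P_V\to P'$ with $\pi s=\mathrm{id}$. Hence
\[ h^!c_P=s^!c_{P_V}=s^!\pi^!c_{P'}=c_{P'}. \qedhere \]
\end{proof}

\section{The Equivariant $L$-Class}
\label{sec.main}

Let $G$ be a topological group acting continuously on an ENR $X$. Then every $X_P$ is an ENR.

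\begin{defn}
A \emph{self-dual $G$-complex} $F$ of degree $n$ assigns to each test bundle a tame self-dual complex $F_P$ of degree $n+b$ on $X_P$, such that $h^*F_P$ is isometric to $F_{P'}$ for every morphism $h:P'\to P$.
\end{defn}

By Propositions \ref{prop.basic}(1) and \ref{prop.vrr}, the classes $\ell_P=L_*(F_P)$ satisfy the hypotheses of Lemma \ref{lem.criterion}. We obtain the \emph{equivariant $L$-class}
\[ L^G_*(X,F)\in\prod_jH^G_{n-4j}(X),\qquad L^G_*(X,F)_P=q^*L^*(TB)^{-1}\cap L_*(F_P). \]

\begin{thm}\label{thm.main}
Let $G$ be a topological group acting continuously on an oriented topological Witt space $X$ of dimension $n$, preserving the orientation. There is a unique class $L^G_*(X)\in\prod_{j\geq0}H^G_{n-4j}(X)$ such that
\begin{equation}\label{eq.main}
q^*L^*(TB)\cap L^G_*(X)_P=L_*(X_P)
\end{equation}
for every test bundle. It has the following properties.
\begin{enumerate}
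\item Its top component is the fundamental class $[X]_G=([X_P])_P$.
\item For every continuous homomorphism $G'\to G$, the restriction $H^G_*(X)\to H^{G'}_*(X)$ sends it to $L^{G'}_*(X)$. For the trivial group it is $L_*(X)$.
\item It commutes with restriction to invariant open subsets and is invariant under oriented equivariant homeomorphisms.
\item Under the hypotheses of \cite{banagl}, it is the class constructed there.
\end{enumerate}
\end{thm}

\begin{proof}
The space $X_P$ is locally $\R^b\times X$, so it is a topological Witt space. The local product orientations agree because $G$ preserves $[X]$. In suitable local trivializations, a morphism $h$ has the form $\bar h\times\mathrm{id}_X$. Thus $h^*IC_{X_P}$, with its unit and pairing, is locally isomorphic to $IC_{X_{P'}}$. By the uniqueness established in Section \ref{sec.lclass}, it is globally isometric to $IC_{X_{P'}}$. Hence $F_P=IC_{X_P}$ is a self-dual $G$-complex, and we put $L^G_*(X)=L^G_*(X,F)$. Equation \eqref{eq.main} holds by construction and determines the class. There are no components above degree $n$, since $\dim X_P=n+b$.

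Property (1) follows from Proposition \ref{prop.gm}. The restriction map in (2) evaluates a class on the test bundles $P\times_{G'}G$, and $(P\times_{G'}G)\times_GX=P\times_{G'}X$. This proves (2). Property (3) follows from Proposition \ref{prop.basic}(1) and the fact that only the topology and orientation of $X_P$ enter the definition. For (4), the spaces $EG_k\times_GX$ are compact Whitney stratified Witt spaces by \cite{banagl}. Proposition \ref{prop.gm} shows that the value of our class on $EG_k$ is the stage-$k$ class of that paper.
\end{proof}

\begin{remark}\label{rem.necessary}
Each $g\in G$ is an automorphism of the test bundle $G\to\pt$. So the image of $H^G_n(X)\to H^\BM_n(X)$ consists of invariant classes, and $L_*(X)$ can have an equivariant lift only if $G$ preserves $[X]$.
\end{remark}

The Witt condition can also be relaxed. Let $X$ be an oriented stratified pseudomanifold, and let $\bar m,\bar n$ be the middle perversities. Consider a constructible self-dual complex $F$ that is $\R$ with the orientation pairing on the top stratum, and whose stalks vanish above degree $\bar n(k)$ in codimension $k$. The complexes associated with Lagrangian structures in \cite{banaglmem} are of this kind. Call $F$ \emph{invariant} if for every $g\in G$ there is an isomorphism $g^*F\cong F$ that is the identity on the top stratum.

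\begin{prop}\label{prop.nonwitt}
Suppose that $G$ preserves the stratification and the orientation of $X$. An invariant $F$ as above extends canonically to a self-dual $G$-complex, and so has an equivariant $L$-class. If $G$ is path connected, then every such $F$ is invariant.
\end{prop}

\begin{proof}
Let $j$ be the inclusion of a stratum of codimension $k$. By duality, $j^!F$ lives in degrees $\geq\bar m(k)+2>\bar n(k)$. So $\Hom(j^*F,j^!F[i])=0$ for $i\leq0$, also locally. By induction over the strata, the negative local self-extensions of $F$ vanish, and an endomorphism is determined by its restriction to the top stratum. The same holds for $\R_U\boxtimes F$, for any manifold $U$.

Let $U$ be a ball or an interval, let $\gamma:U\to G$ be continuous, and put $a(u,x)=\gamma(u)x$. The cohomology sheaves of $a^*F$ are constant along $U$, so $a^*F\cong\R_U\boxtimes\gamma(u_0)^*F$ by \cite[2.7.8]{ks}. Applied to paths, this proves the last claim. Applied to transition functions, it gives gluing isomorphisms for the complexes $\R_U\boxtimes F$ on $X_P$. Normalized on the top stratum, they are unique. They therefore satisfy the cocycle condition, preserve the pairings, and are compatible with morphisms of test bundles. The glued complexes are tame by Lemma \ref{lem.constructible}.
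\end{proof}

\section{Functoriality, Products and the Nonsingular Case}
\label{sec.functoriality}

A proper equivariant map induces maps on the groups $H^\BM_*(X_P)$. By proper base change they commute with the $h^!$, and so they define a pushforward on $H^G_*$.

The cross product $H^G_*(X)\otimes H^{G'}_*(X')\to H^{G\times G'}_*(X\times X')$ is determined by $(x\times x')_{P\times P'}=x_P\times x'_{P'}$ for bases of even dimension. This suffices because every test bundle for $G\times G'$ has a natural morphism to a product, covering the diagonal, and every test bundle is a retract of one with even-dimensional base.

\begin{prop}\label{prop.functoriality}
\begin{enumerate}
\item For a proper equivariant map $f:X\to X'$ of ENRs, $f_*L^G_*(X,F)=L^G_*(X',f_*F)$.
\item For oriented actions on topological Witt spaces,
\[ L^{G\times G'}_*(X\times X')=L^G_*(X)\times L^{G'}_*(X'). \]
\item For a smooth oriented action of a Lie group on a manifold,
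\[ L^G_*(M)=L^*((TM)_G)\cap[M]_G. \]
\end{enumerate}
\end{prop}

\begin{proof}
For (1), the complexes $f_*F_P$ form a self-dual $G$-complex by proper base change. Apply Proposition \ref{prop.basic}(2) and the projection formula.

For (2), the middle perversity complex of a product of Witt spaces is the exterior product of those of the factors \cite[6.3]{gm2}, \cite[Chapters 6 and 9]{friedman}. Apply Proposition \ref{prop.basic}(4) to $(X\times X')_{P\times P'}=X_P\times X'_{P'}$.

For (3), give $P$ a smooth structure. Then $TM_P=q^*TB\oplus(P\times_GTM)$, and Proposition \ref{prop.basic}(3) applies.
\end{proof}

\section{The Signature of a Family}
\label{sec.family}

Let $\mathcal H$ be a flat real vector bundle with a nondegenerate flat $(-1)^m$-symmetric form. It has a class $\xi(\mathcal H)$ in complex $K$-theory. For even $m$, this is the complexified difference of a maximal positive and a maximal negative subbundle. For odd $m$, it is the difference of the two conjugate complex bundles given by a compatible complex structure. Put $\widetilde{\ch}=\sum_k2^k\ch_k$. The twisted signature theorem \cite{atiyah}, \cite{meyer} states that over a closed oriented smooth manifold $B$,
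\begin{equation}\label{eq.meyer}
\sigma\big(H^*(B;\mathcal H[-m])\big)=\big\langle\widetilde{\ch}\,\xi(\mathcal H)\cup L^*(TB),[B]\big\rangle.
\end{equation}
For odd $m$ we order the two conjugate bundles so that the sign is as displayed.

Let $G$ and $X$ be as in Theorem \ref{thm.main}, with $X$ compact. Write $\int_X:H^G_*(X)\to H^{-*}(BG;\Q)$ for the pushforward to a point. If $n=2m$, then $\pi_1(BG)=\pi_0(G)$ acts on $IH^m(X;\R)$ and defines a flat bundle $\mathcal H$ over $BG$ with a form as above.

\begin{thm}\label{thm.family}
The class $\int_XL^G_*(X)$ equals $\widetilde{\ch}\,\xi(\mathcal H)$ if $n$ is even, and vanishes if $n$ is odd. If $G$ has finitely many path components, then $\int_XL^G_*(X)=\sigma(X)$.
\end{thm}

\begin{proof}
Rational cohomology classes of $BG$ are detected on closed stably parallelizable manifolds $B\to BG$. By \eqref{eq.main} and Proposition \ref{prop.basic}(2), the value of $\int_XL^G_*(X)$ on such a $B$ is the signature of $H^*(B;S)$, where $S=q_*IC_{X_P}$.

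The cohomology sheaves of $S$ are locally constant, and the duality exchanges those in degrees $i$ and $n-i$. Hence $\tau_{<n/2}S\to S$ is a sublagrangian. Its reduction is $\mathcal H[-m]$ for $n=2m$, and zero for odd $n$. A self-dual complex is Witt equivalent to its sublagrangian reduction \cite[4.20]{balmer}, so \eqref{eq.meyer} proves the first claim.

If $\pi_0(G)$ is finite, then the subbundles or the complex structure defining $\xi(\mathcal H)$ can be chosen flat, with finite monodromy. Then $\widetilde{\ch}\,\xi(\mathcal H)$ is the virtual rank, which is $\sigma(X)$.
\end{proof}

\section{The Case of Free Actions}
\label{sec.free}

Let $G$ be a Lie group of dimension $d$ with a bi-invariant orientation and Lie algebra $\mathfrak g$. Let $X\to Y$ be a principal $G$-bundle over an oriented topological Witt space. Then $X$ is an oriented topological Witt space on which $G$ preserves the orientation. This includes the free actions considered in \cite{banagl}. Let $\ad=X\times_G\mathfrak g$ be the adjoint bundle over $Y$.

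Give a test bundle $P$ a smooth structure. The projection $p:X_P\to Y$ is then a bundle with fiber $P$, on which the structure group $G$ acts smoothly. We orient the fibers so that $p^![Y]=[X_P]$. The transfers $p^!$ are compatible with morphisms of test bundles and define a map
\[ \pi^!:H^\BM_{j-d}(Y)\longrightarrow H^G_j(X). \]
In the setting of \cite{banagl}, this is the isomorphism constructed there.

\begin{thm}\label{thm.free}
$L^G_*(X)=\pi^!\big(L^*(\ad)\cap L_*(Y)\big)$.
\end{thm}

\begin{proof}
A connection splits $TP$ equivariantly as the sum of the pullback of $TB$ and the bundle $P\times\mathfrak g$, where $G$ acts on $\mathfrak g$ by the adjoint representation. Therefore $T_p\cong q^*TB\oplus p^*\ad$. Since $IC_{X_P}=p^*IC_Y$, Proposition \ref{prop.vrr} yields
\[ L_*(X_P)=q^*L^*(TB)\cap p^!\big(L^*(\ad)\cap L_*(Y)\big). \]
Now compare with \eqref{eq.main}.
\end{proof}

\begin{example}\label{ex.hopf}
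Let $G=\mathrm{SU}(2)$ act on $S^7$ with orbit space $S^4$. The associated complex plane bundle has $c_2=\pm1$, so $p_1(\ad)=-4c_2=\mp4$. Hence
\[ L^G_*(S^7)=\pi^!\big([S^4]\mp\tfrac43[\pt]\big)\neq\pi^!L_*(S^4). \]
Proposition \ref{prop.functoriality}(3) gives the same answer. The argument in the December 2024 version of \cite{banagl} treats $EG_k\times_G\mathfrak g$ as a trivial bundle, which it is not in this example. The formula stated there is correct when the identity component of the compact group is abelian, since $\ad$ then has finite structure group.
\end{example}

\section{Fixed Point Sets of Periodic Maps}
\label{sec.periodic}

Let $C$ be a finite cyclic group with generator $g$. For a $C$-space $Z$, let $\T^C(Z)$ be the category of equivariant complexes of complex sheaves whose underlying complex lies in the complex analog of $\T(Z)$. We give it the hermitian duality $F\mapsto\overline{\dual F}$.

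By averaging, the morphisms in this category are the invariant morphisms of the underlying complexes, and every object is a summand of the complex induced from its underlying complex. In the same way, a compatible action of $C$ on an object of the derived category determines an equivariant complex. The induced elementary complexes thus generate $\T^C(Z)$. The proof of Lemma \ref{lem.germs} applies to them, for invariant closed sets $K$. The conclusion of Lemma \ref{lem.local} holds for equivariant complexes with tame underlying complex, since they are summands of induced ones.

As in Section \ref{sec.witt}, we obtain groups $W^C_n(Z,U)$ for invariant open sets $U$. They have exact sequences, satisfy excision and homotopy invariance, and commute with increasing unions. Tensoring with characters makes them modules over the representation ring $R(C)$. Put
\[ W^g_n(Z,U)=W^C_n(Z,U)\otimes_{R(C)}\C, \]
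where $R(C)\to\C$ is evaluation at $g$. These groups have the same formal properties, because $R(C)\otimes\C$ is a product of fields.

\begin{lemma}\label{lem.localization}
An inclusion $(N,N')\subset(Z,U)$ of invariant open sets with $N^g=Z^g$ and $N'^g=U^g$ induces an isomorphism on $W^g_*$.
\end{lemma}

\begin{proof}
Suppose that a space maps equivariantly to $C/C'$, for a proper subgroup $C'$. Choose a nontrivial character $\chi$ of $C/C'$. It defines a locally constant unimodular function on the space, and multiplication by this function is an isometry between $F$ and $F\otimes\chi$. Since $\chi(g)\neq1$, the groups $W^g_*$ of the space vanish.

A space without fixed points is covered by countably many invariant open sets of this kind, and their invariant open subsets are again of this kind. So its groups $W^g_*$ vanish, by Mayer-Vietoris and direct limits. Excision now gives $W^g_*(Z,N)=W^g_*(Z-Z^g,N-Z^g)=0$, and likewise $W^g_*(U,N')=0$. The five lemma completes the proof.
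\end{proof}

For the trivial group, denote the hermitian Witt groups by $W^h_*$. Then $W^h_*(\pt)=\Q[\gamma^{\pm1}]$, where $\gamma$ has degree $2$ and $\gamma^2=\beta$. We choose the sign of $\gamma$ to match the usual convention for $g$-signatures of skew forms. The map $W_n\oplus W_{n-2}\to W^h_n$ given by $(x,y)\mapsto x_\C+\gamma y_\C$ is an isomorphism for a point. By the argument of Theorem \ref{thm.comparison}, it is one for all ENR pairs. So $L_*$ extends to $W^h_*$ by $L_*(\gamma x)=L_*(x)$, and Propositions \ref{prop.basic} and \ref{prop.vrr} remain valid by linearity.

If $C$ acts trivially on an ENR $Y$, then every object splits into eigencomplexes $F_\chi$. We obtain a map
\[ \ell_g:W^g_n(Y,U)\to H_*(Y,U;\C),\qquad F\mapsto\sum_\chi\chi(g)L_*(F_\chi). \]
For a point it is the $g$-signature.

Now let $F$ be an equivariant tame hermitian self-dual complex on a $C$-space $Z$. Consider a compact set $K\subset Z^g$ and a map
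\[ \phi:(Z^g,Z^g-K)\longrightarrow(Y,U), \]
where $Y$ is an ENR and $U$ is open. Since $Z^g$ is closed in $Z/C$, the map $\phi$ extends to an invariant map on an invariant open neighborhood $N$ of $Z^g$. Put $N'=\phi^{-1}(U)-K$. Let $\ell_\phi$ be the image of the germ of $F$ under
\[ W^g_n(Z,Z-K)\cong W^g_n(N,N')\stackrel{\phi_*}{\longrightarrow}W^g_n(Y,U)\stackrel{\ell_g}{\longrightarrow}H_*(Y,U;\C), \]
where the isomorphism is that of Lemma \ref{lem.localization}.

Two extensions are invariantly homotopic relative to $Z^g$ on a smaller neighborhood. The points outside $K$ whose track stays in $U$ form an invariant open set with fixed point set $Z^g-K$. Hence $\ell_\phi$ is independent of the extension. It is natural in $(Y,U)$ and does not change if $K$ is enlarged.

Embed $Z^g$ as a closed subset of a Euclidean space. By tautness \cite[6.6]{spanier}, the group $H^*_c(Z^g;\C)$ is the direct limit of $H^*(Y,U;\C)$, taken over the compact sets $K$ and the open neighborhood pairs $(Y,U)$ of $(Z^g,Z^g-K)$. Every map $\phi$ as above factors through such a pair. There is therefore a unique class $L_*(g,F)\in H^\BM_*(Z^g;\C)$ with
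\begin{equation}\label{eq.fixed}
\langle\phi^*y,L_*(g,F)\rangle=\langle y,\ell_\phi\rangle\qquad\text{for all }\phi\text{ and all }y\in H^*(Y,U;\C).
\end{equation}

\begin{lemma}\label{lem.fixed}
\begin{enumerate}
\item The class $L_*(g,F)$ commutes with restriction to invariant open sets.
\item If $f:Z\to Y$ is a proper invariant map to an ENR, then the pushforward of $L_*(g,F)$ is $\sum_\chi\chi(g)L_*((f_*F)_\chi)$.
\item Let $p:V\to Z$ be the pullback of an oriented vector bundle under an invariant map $q$ from $Z$ to a manifold $B$. Then $L_*(g,p^*F)=p^!(L^*(V)\cap L_*(g,F))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $K$ inside the open set and use excision. For (2), let $A\subset Y$ be compact and take $\phi=f$, $N=Z$, $U=Y-A$ and $K=Z^g\cap f^{-1}(A)$.

For (3), replace $\phi$ by $(q,\phi)$ and $(Y,U)$ by $(B\times Y,B\times U)$. Then $V|_N$ is the pullback under $\phi$ of a bundle $V_Y$ over $Y$. Regard $K$ and $A=Y-U$ as subsets of the zero sections. The bundle map
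\[ \tilde\phi:(V^g,V^g-K)\longrightarrow(V_Y,V_Y-A) \]
extends to $V|_N$. Pullback to the vector bundles commutes with the inclusion of pairs and with $\phi_*$, by base change. Proposition \ref{prop.vrr}, applied to each eigencomplex on $Y$, therefore gives $\ell_{\tilde\phi}=p^!(L^*(V_Y)\cap\ell_\phi)$. By the Thom isomorphism, every class in $H^*_c(V^g;\C)$ is pulled back under some $\tilde\phi$. So (3) follows from \eqref{eq.fixed}.
\end{proof}

\begin{thm}\label{thm.periodic}
Let $G$ and $X$ be as in Theorem \ref{thm.main}, and let $g$ be an oriented homeomorphism of $X$ of finite order that commutes with $G$. There is a class $L^G_*(g,X)\in H^G_*(X^g;\C)$, natural in $G$, with the following properties. We omit $G$ from the notation when it is trivial.
\begin{enumerate}
\item $L^G_*(1,X)=L^G_*(X)$.
\item The class commutes with restriction to open sets invariant under $G$ and $g$. In particular, it depends only on an invariant neighborhood of $X^g$.
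\item If $X$ is compact and $G$ is path connected, then
\[ \int_{X^g}L^G_*(g,X)=\Sign(g,X). \]
\item Let $X$ be compact and let $f:X\to S^i$ be $g$-invariant. Suppose that over some open disc, $f$ is equivariantly the projection $\R^i\times Z\to\R^i$, where $Z$ is an oriented topological Witt space. Then $\langle f^*u,L_*(g,X)\rangle=\Sign(g,Z)$ for the generator $u\in H^i(S^i)$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $C=\langle g\rangle$ acts on each $X_P$, with fixed point set $(X^g)_P$. By the uniqueness of the intersection complex, $IC_{X_P}\otimes\C$ is equivariant and hermitian self-dual, compatibly with morphisms of test bundles. By Lemma \ref{lem.fixed}(1) and (3), the classes $\ell_P=L_*(g,IC_{X_P}\otimes\C)$ satisfy the hypotheses of Lemma \ref{lem.criterion} for the $G$-space $X^g$. This defines $L^G_*(g,X)$. Naturality in $G$ follows as in Theorem \ref{thm.main}.

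For (1), take $\phi$ to be the identity in \eqref{eq.fixed}. Property (2) is Lemma \ref{lem.fixed}(1).

For (3), apply Lemma \ref{lem.fixed}(2) to $q:X_P\to B$, with $B$ closed. Since $BG$ is simply connected, each eigencomplex of $q_*IC_{X_P}\otimes\C$ has constant cohomology sheaves. As in the proof of Theorem \ref{thm.family}, it is Witt equivalent to its middle cohomology sheaf, or to zero if $n$ is odd. The pushforward of $\ell_P$ is thus $\Sign(g,X)\,L^*(TB)\cap[B]$, which proves (3).

For (4), apply Lemma \ref{lem.fixed}(2) to $f$ and restrict to the disc. There $f_*IC_X$ is the constant complex with stalk $IH^*(Z;\R)$, so the resulting class is $\Sign(g,Z)[\R^i]$.
\end{proof}

Property (4) is the prescription by which the classes of Zagier \cite{zagier} and Banagl \cite{asz} are defined for simplicial actions. For trivial $G$, properties (2) and (3) express $\Sign(g,X)$ through data near the fixed point set, for every oriented periodic homeomorphism of a compact topological Witt space.

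\end{document}
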